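\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{{\mathcal F}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PSD}{{\rm PSD}}

\begin{document}

\title{The perfect separation dimension of complete and random graphs is linear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The perfect separation dimension of a graph is the least number of total orders of its vertices such that every two disjoint edges are separated by the same positive number of them. Yuster showed that for $K_n$ it lies between $n/2-1$ and $n(\log n)^{1+o(1)}$, and asked whether it is linear in $n$.

We prove that it is: it lies between $(3/2-o(1))n$ and $6n$, and it is at most $3n$ when $n$ is a power of two. The upper bound comes from an explicit family of orders in which every three points appear in each of their six arrangements equally often. Hence the smallest perfect $3$-sequence covering arrays, and the smallest $3$- and $4$-restricted min-wise independent families, also have linear size. Earlier constructions of these objects lost a polylogarithmic factor.

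We also prove that a graph whose connectivity and chromatic number exceed an absolute constant has perfect separation dimension at least its minimum degree minus one. This removes the logarithmic factor from the known lower bound for $G(n,p)$, and shows that almost all $n$-vertex graphs have perfect separation dimension $\Theta(n)$.
\end{abstract}

\section{Introduction}

A total order of the vertices of a graph $G$ {\em separates} two disjoint edges if both endpoints of one of them come before both endpoints of the other. The {\em separation dimension} of $G$ is the least number of orders needed to separate all pairs of disjoint edges. It was introduced by Basavaraju et al.\ \cite{BCG}, who related it to boxicity and showed that it is $\Theta(\log n)$ for $K_n$.\footnote{Logarithms are in base $2$, and $[n]=\{1,\ldots,n\}$.} Its behavior on sparse graphs is studied in \cite{ABC15,ABC18,SW}. This paper concerns the exact version of the parameter, due to Yuster \cite{Y21}.

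\begin{definition}[perfect separation dimension]
A multiset $\F$ of total orders of $V(G)$ is a {\em perfect separating family} of {\em multiplicity} $\lambda\ge 1$ if every two disjoint edges of $G$ are separated by exactly $\lambda$ members of $\F$. The least size of such a family, over all $\lambda$, is denoted by $\PSD(G)$.
\end{definition}

The main theorem of \cite{Y21} states that $n/2-1\le \PSD(K_n)\le n(\log n)^{1+o(1)}$, and it is asked there whether $\PSD(K_n)$ is linear in $n$. Our first result answers this question and improves both bounds.

\begin{theorem}\label{t:main}
For $n\ge 4$,
$$
\frac{3n}{2}-O(n^{2/3}) \;\le\; \PSD(K_n)\;\le\; 3\cdot 2^{\lceil \log n\rceil}\;<\;6n\,.
$$
\end{theorem}

\noindent The two bounds are within a factor of $2+o(1)$ when $n$ is a power of two. The constant remains open.

\begin{problem}
Does $\PSD(K_n)/n$ converge, and if so, to what limit?
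\end{problem}

The upper bound is deduced from a result about triples. A {\em perfect $k$-sequence covering array} of multiplicity $\lambda\ge1$ is a multiset of orders of $[n]$ in which every sequence of $k$ distinct elements occurs as a subsequence exactly $\lambda$ times. It has $k!\lambda$ members, and the least possible $\lambda$ is denoted by $g(n,k)$ \cite{Y20}. Iurlano \cite{I} observed that these arrays are the $k$-rankwise independent families that arise in the study of min-wise independence \cite{BCFM}. For fixed $k$ the function $g(n,k)$ is polynomially bounded \cite{G,I,KLP}, and several small values are determined in \cite{GW,NJL}.

For $k=3$, Tarui, Itoh and Takei \cite{TIT} constructed families of size $O(n\log^2 n)$. Yuster \cite{Y20} gave another nearly linear construction and proved that $g(n,3)\ge n/6$. The best upper bound we know of is $g(n,3)\le n(\log n)^{1+o(1)}$, which is obtained in \cite{Y21} together with the bound on $\PSD(K_n)$. We determine $g(n,3)$ up to a factor of four.

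\begin{theorem}\label{t:psca}
For all $n\ge 3$,
$$
\frac{n-1}{4}\;\le\; g(n,3)\;\le\; 2^{\lceil \log n\rceil-1}\;\le\; n-1\,.
$$
\end{theorem}

We mention two consequences. A multiset of orders is {\em $k$-restricted min-wise independent} if, in every set of at most $k$ points, all points come first equally often. A perfect $3$-sequence covering array has this property for $k=3$, and Bargachev \cite{B06} showed that adjoining the reverse of each member turns a $3$-restricted family into a $4$-restricted one. So there are $4$-restricted min-wise independent families of size less than $12n$; the construction in \cite{TIT} has size $O(n\log^3 n)$. Next, it is proved in \cite{Y21} that for some $c>0$, a family separating all pairs of disjoint edges of $K_n$ has size $\Omega(n)$ even if the separation counts may differ by up to $c\log n$. Theorem \ref{t:main} shows that this bound has the right order.

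Let us indicate where the logarithm is saved. The constructions of \cite{TIT,Y20,Y21} use finite geometry to pass from about $\sqrt n$ points to $n$ points. In \cite{Y21} each order is a concatenation of blocks, and it is accompanied by a second order in which the sequence of blocks is reversed. This makes comparisons inside a block uncorrelated with comparisons between blocks, at the price of a factor of two in each of $\log\log n$ rounds. We keep the idea of nested blocks whose order is flipped, but change the recursion. Our blocks are the cosets of a chain of subspaces of $\FF_2^m$, built from the bottom up by one three-way choice followed by one binary choice for each further dimension. The bit that selects the $(i+1)$-dimensional subspace is used a second time, to flip the two halves of each coset of the $i$-dimensional subspace. All the flips together then cost only two additional bits. The main point is that chains built from so few choices can still treat the three points of every triple symmetrically (Lemma \ref{l:basis}).

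Our last result concerns graphs that are not complete. Using the minrank of random graphs, Yuster \cite{Y21} proved that $\PSD(G(n,p))\ge np/(200\log n)$ with high probability (w.h.p.) when $n^{-0.4}\le p<1$. We remove the logarithm and widen the range of $p$ by means of a deterministic bound.

\begin{theorem}\label{t:random}
Every $757$-connected graph $G$ with chromatic number at least $67$ satisfies $\PSD(G)\ge \delta(G)-1$, where $\delta(G)$ is the minimum degree. Consequently, if $np/\log n\to\infty$, then w.h.p.
$$
\PSD(G(n,p))\ge (1-o(1))np\,.
$$
\end{theorem}

\noindent A perfect separating family of $K_n$ is also one for each spanning subgraph. So Theorems \ref{t:main} and \ref{t:random} give $\PSD(G(n,p))=\Theta(n)$ w.h.p.\ for every constant $p>0$.

Section 2 contains the construction, which gives the upper bounds in Theorems \ref{t:main} and \ref{t:psca}. The corresponding lower bounds are proved in Section 3, and Theorem \ref{t:random} is proved in Section 4.

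\section{A construction of linear size}

Given a multiset $\F$ of orders and distinct points $x,y,z$, let $\beta(x;y,z)$ be the number of members of $\F$ in which $x$ lies between $y$ and $z$. Our first lemma shows that these numbers determine the separation counts. The two properties that are verified separately in \cite{Y21} therefore reduce to one.

\begin{lemma}\label{l:between}
Let $x,y,z,w$ be distinct, and suppose that exactly $c$ members of $\F$ separate $xy$ from $zw$. Then
\begin{equation}\label{e:between}
\beta(x;z,w)+\beta(y;z,w)+\beta(z;x,y)+\beta(w;x,y)=2(|\F|-c)\,.
\end{equation}
In particular, every perfect $3$-sequence covering array of $[n]$ is a perfect separating family of $K_n$.
\end{lemma}
\begin{proof}
In a single order, the pairs $xy$ and $zw$ are separated, interlaced or nested. If they are separated, the order contributes $0$ to the left side. If they are interlaced, one point of each pair lies inside the other pair, and if they are nested, both points of the inner pair lie inside the outer one. In these two cases the contribution is $2$. This proves (\ref{e:between}). In a perfect $3$-sequence covering array each term on the left equals $|\F|/3$, and so $c=|\F|/3$.
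\end{proof}

The construction is explicit, but it is convenient to do the counting in the language of probability. Let $W=\FF_2^2$. Let $\omega_1,\omega_2,\ldots$ be independent, with $\omega_1$ uniform on the three nonzero vectors of $W$ and with $\omega_i$ uniform on $\FF_2$ for $i\ge2$. An event or a random variable is {\em known at time $i$} if it is determined by $\omega_1,\ldots,\omega_i$.

\begin{definition}[toss]
A {\em toss} is a pair $(T,\xi)$ of random variables, where $T$ is a bounded positive integer and $\xi\in\FF_2$, with the following property. For every $i\ge1$ the event $\{T=i\}$ is known at time $i$, and on this event $\xi=\omega_{i+1}+\eta_i$ for some $\eta_i$ that is known at time $i$.
\end{definition}

\begin{lemma}\label{l:toss}
Let $(T,\xi)$ and $(T',\xi')$ be tosses. Then $\xi$ is uniform and independent of $\omega_1$, and
$$
\Pr[\xi=\xi'=0,\ T<T']=\tfrac14\Pr[T<T']\,.
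$$
\end{lemma}
\begin{proof}
If an event $E\subseteq\{T=i\}$ is known at time $i$, then $\Pr[E,\ \xi=0]=\frac12\Pr[E]$, because $\omega_{i+1}$ is uniform and independent of $\omega_1,\ldots,\omega_i$. Taking $E=\{T=i,\ \omega_1=w\}$ and summing over $i$ gives the first claim.

For $i<j$, the event $\{T=i,\ \xi=0,\ T'=j\}$ is known at time $j$, since $i+1\le j$. Apply the observation above to the second toss and sum over $j>i$. This gives
$$
\Pr[T=i<T',\ \xi=\xi'=0]=\tfrac12\Pr[T=i<T',\ \xi=0]\,.
$$
The event $\{T=i<T'\}$ is known at time $i$, so the right side equals $\frac14\Pr[T=i<T']$. Now sum over $i$.
\end{proof}

For an ordered basis $b_1,\ldots,b_m$ of $\FF_2^m$, let $L_i$ be the span of $b_1,\ldots,b_i$, with $L_0=\{0\}$. The {\em height} $h(u)$ of a vector $u$ is the least $i$ with $u\in L_i$. The next lemma is the core of the construction.

\begin{lemma}\label{l:basis}
For every $m\ge0$ there is a random ordered basis $b_1,\ldots,b_m$ of $\FF_2^m$ such that each $b_i$ is known at time $i$, and for all nonzero $u,v\in\FF_2^m$,
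\begin{equation}\label{e:balance}
\Pr[h(u)<h(v)]=\Pr[h(v)<h(u)]\,.
\end{equation}
\end{lemma}
\begin{proof}
For $m=0,1$ the unique basis works. Let $m\ge2$ and write $\FF_2^m=W\times\FF_2^{m-2}$. By induction there is a suitable basis $b'_1,\ldots,b'_{m-2}$ of $\FF_2^{m-2}$, defined in terms of the same variables $\omega_1,\omega_2,\ldots\,$. Denote its height function by $h'$. By any fixed rule, choose a vector $a=a(\omega_1)$ such that $\omega_1,a$ is a basis of $W$. Put
\begin{equation}\label{e:basis}
b_1=(\omega_1,0),\qquad b_{i+1}=(\omega_{i+1}a,\;b'_i)\quad(1\le i\le m-2),\qquad b_m=(a,0)\,.
\end{equation}
This is a basis, and each $b_i$ is known at time $i$.

We first compute heights. Let $u=(w,u')$ be nonzero, and let $\ell(u)$ be the coefficient of $b_m$ in $u$. Write $w=\alpha_0\omega_1+\alpha a$ and $u'=\sum_i c_ib'_i$. By (\ref{e:basis}),
$$
u=\alpha_0b_1+\sum_{i=1}^{m-2}c_ib_{i+1}+\ell(u)b_m\,,\qquad \ell(u)=\alpha+\sum_{i=1}^{m-2}c_i\omega_{i+1}\,.
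$$
Therefore
\begin{equation}\label{e:height}
h(u)=\begin{cases} m & \text{if } \ell(u)=1,\\ h'(u')+1\le m-1 & \text{if } \ell(u)=0.\end{cases}
\end{equation}
If $u'=0$, then $h(u)=1$ when $\omega_1=w$, and $h(u)=m$ otherwise.

If $u'\ne0$, then $(h'(u'),\ell(u))$ is a toss. Indeed, the event $\{h'(u')=j\}$ is determined by $b'_1,\ldots,b'_j$, so it is known at time $j$. On this event $c_j=1$, the later coefficients vanish, and the earlier ones are determined by $b'_1,\ldots,b'_j$. Hence
$$
\ell(u)=\omega_{j+1}+\Big(\alpha+\sum_{i<j}c_i\omega_{i+1}\Big),
$$
and the expression in parentheses is determined by $\omega_1,\ldots,\omega_j$.

We now verify (\ref{e:balance}) for nonzero vectors $u=(w,u')$ and $v=(\tilde w,v')$. We may assume that $u\ne v$, and by symmetry there are three cases.

\vspace*{2mm}
\noindent{\em Case 1: $u'=v'=0$.} Here $h(u)<h(v)$ exactly when $\omega_1=w$, and $h(v)<h(u)$ exactly when $\omega_1=\tilde w$. Both events have probability $1/3$.

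\vspace*{2mm}
\noindent{\em Case 2: $u'=0$ and $v'\ne0$.} By (\ref{e:height}) we have $2\le h(v)\le m$. So $h(u)<h(v)$ exactly when $\omega_1=w$, which has probability $1/3$. Also, $h(v)<h(u)$ exactly when $\omega_1\ne w$ and $\ell(v)=0$. By Lemma \ref{l:toss} this has probability $\frac23\cdot\frac12=\frac13$.

\vspace*{2mm}
\noindent{\em Case 3: $u'\ne0$ and $v'\ne0$.} By (\ref{e:height}), $h(u)<h(v)$ holds exactly when either $\ell(u)=0$ and $\ell(v)=1$, or $\ell(u)=\ell(v)=0$ and $h'(u')<h'(v')$. Lemma \ref{l:toss} gives
$$
\Pr[h(u)<h(v)]=\Big(\tfrac12-\Pr[\ell(u)=\ell(v)=0]\Big)+\tfrac14\Pr[h'(u')<h'(v')]\,.
$$
By the induction hypothesis, the right side does not change when $u$ and $v$ are exchanged.
\end{proof}

For example, when $m=6$ the recursion produces the following basis of $W^3$:
$$
(\omega_1,0,0),\quad (\omega_2a,\omega_1,0),\quad (\omega_3a,\omega_2a,\omega_1),\quad (\omega_4a,\omega_3a,a),\quad (\omega_5a,a,0),\quad (a,0,0)\,.
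$$

\begin{lemma}\label{l:upper}
For every $m\ge2$ there is a perfect $3$-sequence covering array of $\FF_2^m$ with $3\cdot2^m$ members.
\end{lemma}
\begin{proof}
Take the basis of Lemma \ref{l:basis}. We claim that for distinct nonzero $u,v$,
\begin{equation}\label{e:third}
\Pr[h(u)<h(v)]=\tfrac13\,.
\end{equation}
Since $L_{i-1}$ has index two in $L_i$, two of the vectors $u,v,u+v$ have the same height and the third has smaller height. So $h(u)<h(v)$ holds exactly when $u$ is the lowest of the three. By (\ref{e:balance}) the three vectors are equally likely to be the lowest, which proves (\ref{e:third}).

Fix a numbering of $\FF_2^m$. For $1\le i\le m$, each coset of $L_i$ is the union of two cosets of $L_{i-1}$, which we call its {\em halves}. Mark the half that contains the lowest-numbered point of the coset. Place the marked half before the other half if $\omega_{i+1}=0$, and after it if $\omega_{i+1}=1$. Doing this for all $i$ and all cosets defines a total order $\prec$ of $\FF_2^m$. It depends only on $\omega_1,\ldots,\omega_{m+1}$. Let $\F$ consist of the orders given by the $3\cdot2^m$ equally likely values of these variables.

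For distinct points $x,y$, let $\xi(x,y)=0$ if $x\prec y$ and $\xi(x,y)=1$ otherwise. The event $\{h(x+y)=i\}$ is known at time $i$, and on this event $x$ and $y$ lie in different halves of one coset of $L_i$. Then $\xi(x,y)=\omega_{i+1}+\eta_i$, where $\eta_i=0$ if $x$ is in the marked half and $\eta_i=1$ otherwise. As $\eta_i$ depends only on $L_{i-1}$ and $L_i$, it is known at time $i$. Thus $(h(x+y),\xi(x,y))$ is a toss.

Let $x,y,z$ be distinct, and put $u=x+y$ and $v=y+z$. If $h(u)=h(v)$, then $x$ and $z$ lie in one half of a coset and $y$ lies in the other, so $x\prec y\prec z$ is impossible. Hence, by Lemma \ref{l:toss} and (\ref{e:third}),
$$
\Pr[x\prec y\prec z]=\Pr[\xi(x,y)=\xi(y,z)=0]=\tfrac14\Pr[h(u)<h(v)]+\tfrac14\Pr[h(v)<h(u)]=\tfrac16\,.
$$
So every sequence of three distinct points occurs in exactly $|\F|/6=2^{m-1}$ members of $\F$.
\end{proof}

For $n\ge3$, take $m=\lceil\log n\rceil$ and restrict all the orders to a fixed set of $n$ points. This gives $g(n,3)\le 2^{m-1}\le n-1$, and then Lemma \ref{l:between} gives $\PSD(K_n)\le3\cdot2^m<6n$. The upper bounds in Theorems \ref{t:main} and \ref{t:psca} are proved.

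\section{Lower bounds for $K_n$ and for covering arrays}

The lower bound in \cite{Y21} uses the Gram matrix of vectors that record the position of each vertex relative to a fixed pair. We record the position relative to a single vertex, as Bargachev \cite{B15} does for $3$-restricted min-wise independent families. To use such vectors for separating families, we first solve the linear system (\ref{e:between}).

\begin{lemma}\label{l:four}
Let $d$ be a real function on the unordered pairs of a set $U$ with $|U|\ge3$. Suppose that for all distinct $y_1,y_2,y_3,y_4\in U$,
\begin{equation}\label{e:four}
d(y_1,y_2)-d(y_2,y_3)+d(y_3,y_4)-d(y_4,y_1)=0\,.
\end{equation}
Then there is $r:U\to{\mathbb R}$ with $d(y,z)=r(y)+r(z)$ for all distinct $y,z$.
\end{lemma}
\begin{proof}
Put $r(y)=\frac12(d(y,z)+d(y,w)-d(z,w))$, where $y,z,w$ are distinct. By (\ref{e:four}), the value does not change when one of $z,w$ is replaced by a new element. So it depends only on $y$. Computing $r(y)$ and $r(z)$ from the same triple gives $r(y)+r(z)=d(y,z)$.
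\end{proof}

\begin{lemma}\label{l:solve}
Let $|X|\ge7$, and let $B(x;y,z)=B(x;z,y)$ be real numbers, defined for distinct $x,y,z\in X$. Suppose that for all distinct $x,y,z,w\in X$,
\begin{equation}\label{e:system}
B(x;z,w)+B(y;z,w)+B(z;x,y)+B(w;x,y)=4\kappa\,.
\end{equation}
Then there are real numbers $f(x,y)$ such that for all distinct $x,y,z\in X$,
$$
B(x;y,z)=f(x,y)+f(x,z)\qquad\text{and}\qquad f(x,y)+f(y,x)=\kappa\,.
$$
\end{lemma}
\begin{proof}
We use the following fact three times: if every two of at least three numbers add up to zero, then all of them are zero.

Fix distinct $y_1,\ldots,y_4$. For each of the remaining elements $x$, of which there are at least three, let $A(x)$ be the left side of (\ref{e:four}) for $d=B(x;\cdot,\cdot)$. Take the alternating sum of (\ref{e:system}) over $zw=y_1y_2,\,y_2y_3,\,y_3y_4,\,y_4y_1$. The result is $A(x)+A(y)=0$ for any two remaining elements $x,y$. Hence $A$ vanishes, and Lemma \ref{l:four} gives $f$ with $B(x;y,z)=f(x,y)+f(x,z)$.

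Let $F(x,y)=f(x,y)+f(y,x)-\kappa$. Then (\ref{e:system}) reads
$$
\big(F(x,z)+F(x,w)\big)+\big(F(y,z)+F(y,w)\big)=0\,.
$$
Fixing $z,w$ shows that $F(x,z)+F(x,w)=0$ for all distinct $x,z,w$. Fixing $x$ then shows that $F=0$.
\end{proof}

We write $y<_\sigma x$ if $y$ precedes $x$ in the order $\sigma$.

\begin{lemma}\label{l:quad}
Let $\F$ be a multiset of orders of $V$, let $x\in V$ and let $U\subseteq V\setminus\{x\}$. Suppose that $\beta(x;y,z)=r(y)+r(z)$ for all distinct $y,z\in U$.
\begin{enumerate}
\item[(i)] If $\gamma:U\to{\mathbb R}$ has sum zero and $S_\sigma=\sum_{y\in U,\ y<_\sigma x}\gamma(y)$, then
$$
\sum_{\sigma\in\F}S_\sigma^2=\sum_{y\in U}r(y)\gamma(y)^2\,.
$$
\item[(ii)] For distinct $y,z,w\in U$, the number of members of $\F$ that have $y$ on one side of $x$ and both $z$ and $w$ on the other side is $r(y)$.
\item[(iii)] If some member of $\F$ has at least two elements of $U$ on each side of $x$, then $|\F|\ge|U|-1$.
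\end{enumerate}
\end{lemma}
\begin{proof}
The sum of $\gamma$ over the elements of $U$ that follow $x$ in $\sigma$ is $-S_\sigma$. So $-S_\sigma^2$ is the sum of $\gamma(y)\gamma(z)$ over the pairs $\{y,z\}\subseteq U$ that have $x$ between them. Consequently,
$$
-\sum_{\sigma\in\F}S_\sigma^2=\sum_{\{y,z\}\subseteq U}(r(y)+r(z))\gamma(y)\gamma(z)=\sum_{y}r(y)\gamma(y)\sum_{z\ne y}\gamma(z)=-\sum_y r(y)\gamma(y)^2\,,
$$
which is (i).

We have $2r(y)=\beta(x;y,z)+\beta(x;y,w)-\beta(x;z,w)$. An order contributes $2$ to the right side if it is of the kind described in (ii), and $0$ otherwise. This proves (ii).

Under the assumption of (iii), part (ii) gives $r(y)>0$ for every $y\in U$. By (i), the linear map $\gamma\mapsto(S_\sigma)_{\sigma\in\F}$ is then injective on a space of dimension $|U|-1$.
\end{proof}

To go beyond a dimension count, we apply part (i) to a vertex in the middle of one of the orders. For covering arrays this is immediate, and it completes the proof of Theorem \ref{t:psca}.

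\begin{lemma}
For all $n\ge3$ we have $g(n,3)\ge(n-1)/4$.
\end{lemma}
\begin{proof}
In an array of multiplicity $\lambda$ we have $\beta(x;y,z)=2\lambda$, so Lemma \ref{l:quad} applies with $U=[n]\setminus\{x\}$ and $r\equiv\lambda$. Fix a member $\sigma$, and let $x$ have $k=\lfloor(n-1)/2\rfloor$ predecessors and $l=\lceil(n-1)/2\rceil$ successors in it. Let $\gamma$ be $1/k$ on the predecessors and $-1/l$ on the successors. Then $S_\sigma=1$, so $1\le\lambda(1/k+1/l)$. Thus
$$
4\lambda\ge\frac{4kl}{n-1}\ge\frac{(n-1)^2-1}{n-1}>n-2\,,
$$
and $4\lambda$ is an integer.
\end{proof}

For a separating family the weights $r(y)$ may vary, so we average over many vertices near the middle. The following lemma completes the proof of Theorem \ref{t:main}.

\begin{lemma}
Every perfect separating family $\F$ of $K_n$ satisfies $|\F|\ge 3n/2-O(n^{2/3})$.
\end{lemma}
\begin{proof}
We may assume that $n$ is large. Let $N=|\F|$. An order separates exactly one of the three pairings of any four vertices, so the multiplicity of $\F$ is $N/3$. By (\ref{e:between}), Lemma \ref{l:solve} applies with $B=\beta$ and $\kappa=N/3$. Let $f$ be the function it provides. For each vertex $x$, Lemma \ref{l:quad} then applies with $U=[n]\setminus\{x\}$ and $r=f(x,\cdot)$. Part (ii) shows that $f\ge0$, and since $f(x,y)+f(y,x)=N/3$ we get
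\begin{equation}\label{e:range}
0\le f(x,y)\le N/3\,.
\end{equation}

Put $R(x)=\sum_{y\ne x}f(x,y)$, $t=\lceil n^{2/3}\rceil$ and $k=\lfloor(n-t)/2\rfloor$. Fix $\sigma_0\in\F$, and let $Y$ be the set of vertices in positions $k+1,\ldots,k+t$ of $\sigma_0$. We estimate $\sum_{x\in Y}R(x)$ from both sides.

Let $x\in Y$ have $k_1\ge k$ predecessors and $k_2\ge k$ successors in $\sigma_0$. Apply Lemma \ref{l:quad}(i) to the function that is $1/k_1$ on the former and $-1/k_2$ on the latter. As $S_{\sigma_0}=1$ and $f\ge0$, we obtain $1\le R(x)/k^2$. Hence
\begin{equation}\label{e:low}
\sum_{x\in Y}R(x)\ge tk^2\,.
\end{equation}

For the other direction, we first show that $Y$ is evenly spread in a typical member of $\F$. Let $\gamma={\bf 1}_Y-t/n$, a function on $[n]$ with sum zero, and let $D_\sigma(z)=\sum_{y<_\sigma z}\gamma(y)$. Fix a vertex $z$. On $[n]\setminus\{z\}$, the function $\gamma_z=\gamma+\gamma(z)/(n-1)$ has sum zero and differs from ${\bf 1}_Y$ by a constant. So $\sum_{y\ne z}\gamma_z(y)^2\le t$. By Lemma \ref{l:quad}(i) and (\ref{e:range}), the sums $S_\sigma=\sum_{y<_\sigma z}\gamma_z(y)$ satisfy $\sum_\sigma S_\sigma^2\le Nt/3$. Also $|D_\sigma(z)-S_\sigma|\le|\gamma(z)|\le1$. The Cauchy--Schwarz inequality now gives
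\begin{equation}\label{e:disc}
\sum_{\sigma\in\F}|D_\sigma(z)|\le N\sqrt{t/3}+N\le 2N\sqrt t\,.
\end{equation}

The vertex in position $i$ of an order lies between the two members of $\phi(i)=(i-1)(n-i)$ pairs. Note that $\sum_i\phi(i)=\binom n3$, and that $|\phi(i)-\phi(i-1)|\le n-2$ for $2\le i\le n$. Writing $p_\sigma(x)$ for the position of $x$ in $\sigma$, we have
\begin{equation}\label{e:R}
(n-2)R(x)=\sum_{\{y,z\}\subseteq[n]\setminus\{x\}}\beta(x;y,z)=\sum_{\sigma\in\F}\phi(p_\sigma(x))\,.
\end{equation}
If $\sigma$ lists the vertices as $v_1,\ldots,v_n$, then summation by parts gives
$$
\sum_{x\in Y}\phi(p_\sigma(x))-\frac tn\binom n3=\sum_{i=1}^n\gamma(v_i)\phi(i)=\sum_{i=2}^nD_\sigma(v_i)\big(\phi(i-1)-\phi(i)\big)\le(n-2)\sum_{z\in[n]}|D_\sigma(z)|\,.
$$
Sum this over $\sigma\in\F$ and divide by $n-2$. By (\ref{e:disc}) and (\ref{e:R}),
$$
\sum_{x\in Y}R(x)\le\frac{tN(n-1)}{6}+2nN\sqrt t\,.
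$$
Together with (\ref{e:low}) this yields $k^2\le nN\big(\frac16+\frac2{\sqrt t}\big)$. Since $k=(1-O(n^{-1/3}))n/2$ and $\sqrt t\ge n^{1/3}$, it follows that $N\ge(1-O(n^{-1/3}))\,3n/2$.
\end{proof}

\section{Highly connected graphs and random graphs}

In a general graph, (\ref{e:between}) gives information only about pairs of edges. However, alternating sums allow a path of odd length to play the role of an edge. We find such paths with the following theorem of Kawarabayashi and Reed.

\begin{lemma}[\cite{KR}]\label{l:linked}
Let $H$ be a $50k$-connected graph that remains non-bipartite after the deletion of any $4k-3$ vertices. Then for any distinct vertices $s_1,\ldots,s_k,t_1,\ldots,t_k$ there are vertex-disjoint paths $P_1,\ldots,P_k$, where $P_i$ joins $s_i$ to $t_i$, whose lengths have any prescribed parities.
\end{lemma}

\begin{lemma}\label{l:nbhd}
Let $G$ be $757$-connected with $\chi(G)\ge67$, and let $\F$ be a perfect separating family of $G$. Let $x$ be a vertex with neighborhood $U$. Then there is $r:U\to{\mathbb R}$ such that $\beta(x;y,z)=r(y)+r(z)$ for all distinct $y,z\in U$.
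\end{lemma}
\begin{proof}
By Lemma \ref{l:four} it suffices to verify (\ref{e:four}) for $d=\beta(x;\cdot,\cdot)$ and distinct $y_1,\ldots,y_4\in U$. Choose two more neighbors $y_5,y_6$ of $x$, and let $X=\{x,y_1,\ldots,y_6\}$.

The graph $G-X$ is $750$-connected, and after the deletion of any $57$ of its vertices the chromatic number is still at least $3$. So Lemma \ref{l:linked} applies to it with $k=15$. As $\delta(G)\ge757$, we can choose $30$ distinct vertices $y_{ij}\notin X$, for $i\ne j$ in $[6]$, with $y_{ij}$ adjacent to $y_i$. Join $y_{ij}$ to $y_{ji}$, for all $i<j$, by disjoint paths of odd length in $G-X$, and extend these paths to $y_i$ and $y_j$. Together with the edges $xy_i$, this gives a path $P_{uv}$ of odd length for each pair $\{u,v\}\subseteq X$. The paths are internally disjoint and have no internal vertex in $X$.

For distinct $z,u,v\in X$, with $P_{uv}=u_0u_1\cdots u_L$, define
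$$
B(z;u,v)=\sum_{i=0}^{L-1}(-1)^i\beta(z;u_i,u_{i+1})\,.
$$
Since $L$ is odd, this does not depend on the direction of the path.

Let $N=|\F|$ and let $\lambda$ be the multiplicity of $\F$. For distinct $u,v,z,w\in X$, the paths $P_{uv}=u_0\cdots u_L$ and $P_{zw}=z_0\cdots z_M$ are disjoint. So for all $0\le i<L$ and $0\le j<M$, equation (\ref{e:between}) gives
$$
\beta(u_i;z_j,z_{j+1})+\beta(u_{i+1};z_j,z_{j+1})+\beta(z_j;u_i,u_{i+1})+\beta(z_{j+1};u_i,u_{i+1})=2(N-\lambda)\,.
$$
Multiply by $(-1)^{i+j}$ and sum. The first two terms telescope in $i$ and the last two telescope in $j$. As $L$ and $M$ are odd, we are left with
$$
B(u;z,w)+B(v;z,w)+B(z;u,v)+B(w;u,v)=2(N-\lambda)\,.
$$
Let $f$ be the function given by Lemma \ref{l:solve} with $\kappa=(N-\lambda)/2$. For distinct $y,z\in X\setminus\{x\}$, the paths $P_{xy}$ and $P_{xz}$ are single edges. In every order exactly one of $x,y,z$ lies between the other two, and hence
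$$
\beta(x;y,z)=N-B(y;x,z)-B(z;x,y)=N-\kappa-f(y,x)-f(z,x)\,.
$$
A function of this form satisfies (\ref{e:four}).
\end{proof}

\vspace*{2mm}
\noindent{\em Proof of Theorem \ref{t:random}.}
Let $\F$ be a perfect separating family of $G$, and fix $\sigma\in\F$. The vertices with at most one earlier neighbor in $\sigma$ induce a forest, because the last vertex of a cycle has two earlier neighbors. The same holds for the vertices with at most one later neighbor. Since $\chi(G)>4$, these two sets do not cover $V(G)$. So some vertex $x$ has at least two neighbors on each side in $\sigma$. Lemmas \ref{l:nbhd} and \ref{l:quad}(iii) give $|\F|\ge\deg(x)-1\ge\delta(G)-1$.

Now suppose that $np/\log n\to\infty$. In this range $G(n,p)$ is w.h.p.\ $k$-connected for every fixed $k$ \cite{ER}. By Chernoff's inequality and a union bound, its minimum degree is w.h.p.\ $(1-o(1))np$. Finally, the probability that it has an independent set of size $s=\lceil n/66\rceil$ is at most $2^n\exp\big(-p\binom s2\big)=o(1)$, so w.h.p.\ its chromatic number is at least $67$. The second assertion therefore follows from the first.
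\qed

\end{document}
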